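# A short proof of the Dudas–Malle formula for decomposition numbers of unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a prime $\ell>n$ dividing $q+1$, Dudas and Malle proved a binomial formula for the decomposition numbers of $\mathrm{SU}_n(q)$ indexed by the partitions $2^c1^{n-2c}$ with $c\le\lfloor n/3\rfloor+1$. We give a short proof, which replaces their study of twisted conjugacy classes by one elementary observation about permutations. The proof works for all $c\le n/2$, as they predicted, and under a weaker hypothesis on $\ell$. A supplementary section treats three-column partitions by the same method.

## 1. Introduction

Let $\ell$ be a prime not dividing $q$. The unipotent characters $\rho_\lambda$ of $\mathrm{GU}_n(q)$ are indexed by partitions of $n$, with $\rho_{(n)}$ the trivial character and $\rho_{1^n}$ the Steinberg character. The irreducible Brauer characters $\varphi_\mu$ of the unipotent $\ell$-blocks are also indexed by partitions of $n$. Let $d_{\lambda,\mu}$ be the multiplicity of $\varphi_\mu$ in the reduction of $\rho_\lambda$. By Brauer reciprocity, this is also the multiplicity of $\rho_\lambda$ in the projective indecomposable module indexed by $\mu$. Write $(q+1)_\ell$ for the largest power of $\ell$ dividing $q+1$.

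**Theorem 1.** *Suppose that $(q+1)_\ell\ge n\ge2$. Then for all $0\le b,c\le n/2$, the decomposition numbers of $\mathrm{GU}_n(q)$ satisfy*
$$
d_{2^b1^{n-2b},\;2^c1^{n-2c}}=
\begin{cases}
\dbinom{n-b-c}{c-b}&\text{if } b\le c,\\[2mm]
0&\text{if } b>c.
\end{cases}
$$
*If $\ell\nmid n$, the same holds for $\mathrm{SU}_n(q)$. In particular, it holds for $\mathrm{SU}_n(q)$ whenever $\ell>n$ and $\ell\mid q+1$.*

### Previous work

The case $n=3$ was settled by Okuyama and Waki [OW]. For $\ell>n$ and $c\le\lfloor n/3\rfloor+1$, Theorem 1 is the main general result of Dudas and Malle [DM, Theorem B and Theorem 5.9]. They predicted that it holds for all $c\le n/2$, which agrees with their tables for $n\le10$ [DM, Remark 5.14].

Theirs is the only proof I know. It starts from the general facts recalled in Section 2 and then has four stages.

1. It develops a partial order on twisted conjugacy classes, using theorems of Geck–Kim–Pfeiffer, He and He–Nie on elements of minimal length.
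2. It uses Kim's minimal length representatives to find the cuspidal classes above the class of type $3^k1^{n-3k}$.
3. It proves that certain cuspidal characters remain irreducible modulo $\ell$, using unipotent supports, the classification of cuspidal Brauer characters and a dimension count.
4. It computes their expansions by the Murnaghan–Nakayama rule and inverts the resulting matrix through binomial identities.

Adams, He and Nie [AHN] later determined the order in stage 2 on all cuspidal classes. Dudas and Malle used their formula as evidence for a positivity conjecture [DM2], which Eteve [Et] has since established using tilting representations. None of this later work is needed here.

### What is new

We start from the same general facts and need none of the four stages. We use instead the statistic
$$\kappa(\lambda)=\sum_i\lfloor\lambda_i/2\rfloor .$$
Applied to the cycle type of a permutation $u$, it is the largest number of disjoint two-element sets of the form $\{i,u(i)\}$. This makes it easy to control along the Bruhat order (Lemma 5), and gives an upper bound on the terms of $\varphi_\lambda$. Unitriangularity gives a lower bound, and for two-column partitions the two bounds meet. The binomial coefficients then come from expanding $1/(1-e_1t+e_2t^2)$.

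Two ideas are retained from [DM]: reducing non-unipotent characters modulo $\ell$, and using the sign property of Bonnafé and Rouquier to rule out cancellation. They appear, with proofs, as Lemmas 3 and 4. No result proved in [DM] is used.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 is a supplement and proves a further result. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $x,y,z$, and put $\sigma=e_1e_2-e_3$. For $\mu=3^a2^b1^c$ define
$$g_\mu=e_3^a\,\sigma^m\,e_2^{b-m}\,e_1^{c-m},\qquad m=\min(b,c).$$
These elements form a basis of $\mathbb Q[e_1,e_2,e_3]$. Write $\lambda'$ for the conjugate of $\lambda$.

**Theorem 2.** *Suppose that $n\ge2$ and $(q+1)_\ell\ge 2n-1$. Let $\lambda,\mu\vdash n$ with $\mu_1\le3$. Then $d_{\lambda,\mu}$ is the absolute value of the coefficient of $g_\mu$ in the Schur polynomial $s_{\lambda'}(x,y,z)$. This holds for $\mathrm{GU}_n(q)$, and for $\mathrm{SU}_n(q)$ if $\ell\nmid n$.*

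The paper [DM] also contains tables for $n\le10$ and unitary primes $\ell>2n-3$, obtained case by case (their Theorem A). I do not reprove those tables in full. However, for $\ell\mid q+1$, Theorems 1 and 2 give every column of them that belongs to a cuspidal module, except the column $4321$.

## 2. Standard facts

Let $G=\mathrm{GU}_n(q)$. Its Weyl group is $\mathfrak S_n$, with length function $l$, Bruhat order $\le$ and longest element $w_0$. For $w\in\mathfrak S_n$, let $T_w$ be a maximal torus of type $w$ relative to a maximally split torus, and let $R_w=R_{T_w}^G(1)$ be the Deligne–Lusztig character. We write $\chi^\lambda$ for the irreducible characters of $\mathfrak S_n$, $\rhd$ for strict dominance, and $\chi^\circ$ for the restriction of $\chi$ to $\ell$-regular elements.

Besides the basic properties of Lusztig induction [DiMi], we use four published results.

**(F1) Unipotent characters** [LS]. There are signs $\varepsilon_\lambda$ such that
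$$R_w=\sum_{\lambda\vdash n}\varepsilon_\lambda\,\chi^\lambda(ww_0)\,\rho_\lambda .$$

**(F2) Jordan decomposition** ([LS]; [DiMi, Theorem 13.25]). Let $L=\prod_i\mathrm{GU}_{n_i}(q)$ with $\sum n_i=n$, and let $\rho$ be a unipotent character of $L$. Let $\theta=\bigotimes_i(\theta_i\circ\det)$, where the $\theta_i$ are pairwise distinct linear characters of the cyclic group of order $q+1$. Then one of $\pm R_L^G(\theta\rho)$ is an irreducible character.

**(F3) Unitriangularity** ([Ge1]; see also [GHM]). The irreducible Brauer characters of the unipotent blocks can be labelled so that
$$\rho_\lambda^\circ=\varphi_\lambda+\sum_{\mu\rhd\lambda}d_{\lambda,\mu}\varphi_\mu .$$
This is the definition of the labelling.

Thus the $\rho_\lambda^\circ$ and the $\varphi_\lambda$ are two bases of one $\mathbb Q$-vector space $V$. For $\varphi=\sum a_\lambda\rho_\lambda^\circ\in V$, put
$$\langle R_w,\varphi\rangle=\Big\langle R_w,\sum a_\lambda\rho_\lambda\Big\rangle_G .$$
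The virtual projective character $\sum_\theta R_{T_w}^G(\theta)$ has unipotent part $R_w$ and vanishes on $\ell$-singular elements. So for irreducible $\varphi$, the number $\langle R_w,\varphi\rangle$ is the coefficient of the projective cover of $\varphi$ in that virtual character.

**(F4) The sign property** ([BR, §8], in the form [Du, Proposition 1.5]). If $\varphi\in V$ is an irreducible Brauer character and $\langle R_y,\varphi\rangle=0$ for all $y<w$, then
$$(-1)^{l(w)}\langle R_w,\varphi\rangle\ge0 .$$
This is a general property of finite reductive groups.

### Translation into symmetric functions

We use the bases $e_\lambda$, $p_\lambda$, $s_\lambda$ of the symmetric functions over $\mathbb Q$, as in [Mac, Chapter I]. For a permutation $u$ of cycle type $\nu$, put $p_u=p_\nu$ and $\kappa(u)=\kappa(\nu)$. We say that $p_u$ *occurs* in $f$ if its coefficient in the power sum expansion of $f$ is non-zero.

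Define an isomorphism from $V$ to the symmetric functions of degree $n$ by
$$\operatorname{ch}(\rho_\lambda^\circ)=\varepsilon_\lambda s_{\lambda'},\qquad\text{and put}\qquad f_\lambda=\varepsilon_\lambda\operatorname{ch}(\varphi_\lambda).$$
By (F1) and the Frobenius formula, $\operatorname{ch}(R_{uw_0}^\circ)=\operatorname{sgn}(u)\,p_u$. Since the Schur functions are orthonormal and the power sums are orthogonal,
$$\langle R_{uw_0},\varphi\rangle\ne0\iff p_u\text{ occurs in }\operatorname{ch}(\varphi).\tag{1}$$

Fact (F3) becomes
$$s_{\lambda'}=\sum_{\mu\unrhd\lambda}\varepsilon_\lambda\varepsilon_\mu\,d_{\lambda,\mu}\,f_\mu .\tag{2}$$
Also $e_\lambda=s_{\lambda'}+\sum_{\mu\rhd\lambda}K_{\mu\lambda}s_{\mu'}$, where the $K_{\mu\lambda}$ are Kostka numbers. Hence the bases $(f_\lambda)$ and $(e_\lambda)$ are unitriangularly related:
$$f_\lambda\in e_\lambda+\sum_{\mu\rhd\lambda}\mathbb Q\,e_\mu,\qquad e_\lambda\in f_\lambda+\sum_{\mu\rhd\lambda}\mathbb Q\,f_\mu .\tag{3}$$

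## 3. Proof of Theorem 1

By a *Brauer character* we always mean the character of an actual module, not a virtual one.

**Lemma 3.** *Let $f$ be a product of at most $(q+1)_\ell$ Schur functions, of total degree $n$. Then $f=\pm\operatorname{ch}(M)$ for some Brauer character $M\in V$.*

*Proof.* Write $f=s_{\lambda^1}\cdots s_{\lambda^r}$. In (F2), take $n_i=|\lambda^i|$ and $\rho=\bigotimes_i\rho_{(\lambda^i)'}$, and choose the $\theta_i$ distinct and of $\ell$-power order. Then $M=\pm R_L^G(\theta\rho)^\circ$ is a Brauer character for a suitable sign. Since $\theta$ is trivial on $\ell$-regular elements, the character formula [DiMi, Proposition 12.2] gives $M=\pm R_L^G(\rho)^\circ$.

By transitivity, $R_L^G$ sends the Deligne–Lusztig character with cycle types $\nu^1,\dots,\nu^r$ to the one with cycle type $\nu^1\cup\dots\cup\nu^r$. Under $\operatorname{ch}$ it is therefore multiplication of symmetric functions, so $\operatorname{ch}(M)=\pm f$. ∎

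**Lemma 4.** *Let $\varphi$ be an irreducible constituent of a Brauer character $M\in V$. If $p_u$ occurs in $\operatorname{ch}(\varphi)$, then $p_v$ occurs in $\operatorname{ch}(M)$ for some $v\ge u$.*

*Proof.* Choose $v\ge u$ maximal such that $p_v$ occurs in $\operatorname{ch}(\psi)$ for some irreducible constituent $\psi$ of $M$. Put $w=vw_0$. Multiplication by $w_0$ reverses the Bruhat order. So by (1), every constituent $\psi$ satisfies $\langle R_y,\psi\rangle=0$ for all $y<w$. By (F4), the numbers $(-1)^{l(w)}\langle R_w,\psi\rangle$ are all non-negative, and one of them is non-zero. Hence $\langle R_w,M\rangle\neq0$, and (1) applies. ∎

**Lemma 5.** *Every conjugacy class of $\mathfrak S_n$ contains an element $u$ such that $\kappa(v)\ge\kappa(u)$ for all $v\ge u$.*

*Proof.* Recall that $\kappa(v)$ is the largest number of disjoint two-element sets $\{i,v(i)\}$. If $k$ is its value on the class, we can therefore choose $u$ in the class mapping $\{1,\dots,k\}$ onto the disjoint set $\{n-k+1,\dots,n\}$.

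The Bruhat order is generated by the upward moves that exchange two values $v(i)<v(j)$ with $i<j$. Such a move never decreases $v(1)+\dots+v(k)$, and this sum is already as large as possible for $u$. So every $v\ge u$ also maps $\{1,\dots,k\}$ onto $\{n-k+1,\dots,n\}$. Thus $\kappa(v)\ge k$. ∎

Let $\mathcal F_k$ be the span of the $p_\nu$ with $\kappa(\nu)\le k$. Clearly $\mathcal F_j\mathcal F_k\subseteq\mathcal F_{j+k}$. Every partition of $r$ has $\kappa\le\lfloor r/2\rfloor$, so $e_r\in\mathcal F_{\lfloor r/2\rfloor}$, and hence $e_\nu\in\mathcal F_{\kappa(\nu)}$. Comparing dimensions in each degree gives
$$\mathcal F_k=\operatorname{span}\{e_\nu:\kappa(\nu)\le k\}.\tag{4}$$

**Proposition 6.** *If $(q+1)_\ell\ge n$ and $\lambda\vdash n$, then $f_\lambda-e_\lambda$ is a linear combination of the $e_\mu$ with $\mu\rhd\lambda$ and $\kappa(\mu)\le\kappa(\lambda)$.*

*Proof.* Since $e_r=s_{1^r}$, Lemma 3 gives a Brauer character $M$ with $\operatorname{ch}(M)=\pm e_\lambda$. By (3), $\varphi_\lambda$ is a constituent of $M$.

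Suppose that $p_u$ occurs in $f_\lambda$, and choose $u$ within its class as in Lemma 5. By Lemma 4, some $p_v$ with $v\ge u$ occurs in $e_\lambda$. Then
$$\kappa(u)\le\kappa(v)\le\kappa(\lambda).$$
So $f_\lambda\in\mathcal F_{\kappa(\lambda)}$. Now combine (3) and (4). ∎

**Proof of Theorem 1 for $\mathrm{GU}_n(q)$.** Specialise to two variables $x,y$, so that $e_r=0$ for $r\ge3$. If $\mu_1\ge3$, then $f_\mu(x,y)=0$ by (3). Any two-column partition strictly dominating $2^c1^{n-2c}$ has $\kappa>c$. So Proposition 6 gives
$$f_{2^c1^{n-2c}}(x,y)=e_2^c\,e_1^{n-2c}.$$

Now let $\lambda=2^b1^{n-2b}$, so that $\lambda'=(n-b,b)$. The complete symmetric polynomials in $x,y$ satisfy $\sum_r h_rt^r=1/(1-e_1t+e_2t^2)$. Therefore
$$s_{\lambda'}(x,y)=e_2^b\,h_{n-2b}=\sum_{b\le c\le n/2}(-1)^{c-b}\binom{n-b-c}{c-b}\,e_2^c\,e_1^{n-2c}.$$
Compare this with (2). The monomials $e_2^ce_1^{n-2c}$ are linearly independent and decomposition numbers are non-negative, so the formula follows. ∎

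**Passage to $H=\mathrm{SU}_n(q)$.** The restrictions of the $\rho_\lambda$ are the unipotent characters of $H$. If $\ell\nmid n$, their reductions form a $\mathbb Z$-basis of the lattice spanned by the irreducible Brauer characters of the unipotent blocks of $H$ [Ge2, Theorem A]. By (F3), so do the restrictions $\varphi_\mu|_H$.

In particular, $G$ fixes every element of this lattice. By Clifford's theorem, each $\varphi_\mu|_H$ is then a multiple of a single irreducible Brauer character. Since the $\varphi_\mu|_H$ form a $\mathbb Z$-basis, they are irreducible and distinct. So $G$ and $H$ have the same numbers $d_{\lambda,\mu}$. This completes the proof of Theorem 1. ∎

## 4. Supplement: three columns

We now prove Theorem 2. By the last argument of Section 3, it suffices to treat $\mathrm{GU}_n(q)$.

Write $\bar f$ for the specialisation of a symmetric function $f$ to three variables. It lies in the polynomial ring
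$$A=\mathbb Q[e_1,e_2,e_3]=\mathbb Q[e_1,e_2,\sigma].$$
Grade $A$ by *weight*, giving $e_1$ weight $0$ and $e_2,e_3,\sigma$ weight $1$.

Expanding $\sigma^m$ shows that $g_\lambda$ is homogeneous of weight $\kappa(\lambda)$ and lies in $e_\lambda+\sum_{\mu\rhd\lambda}\mathbb Q\,e_\mu$. By (3), $\bar f_\lambda=0$ if $\lambda_1\geq4$. For $\lambda_1\le3$, the families $(e_\lambda)$, $(g_\lambda)$ and $(\bar f_\lambda)$ are unitriangularly related bases of $A$. In view of (2), it suffices to prove that $\bar f_\lambda=g_\lambda$.

We need a second statistic:
$$\tau(\nu)=\kappa(\nu)-\#\{i:\nu_i\text{ is odd and }\nu_i>1\}.$$
A part $2r$ contributes $r$, a part $2r+1\ge3$ contributes $r-1$, and a part $1$ contributes $0$.

**Lemma 7.** *Every conjugacy class of $\mathfrak S_n$ contains an element $u$ such that $\tau(v)\ge\tau(u)$ for all $v\ge u$.*

*Proof.* Write each non-trivial cycle of $u$ as $(a_1\,b_1\cdots a_r\,b_r)$ or $(a_1\,b_1\cdots a_r\,b_r\,c)$. Let $k=\kappa(u)$, and let $t$ be the number of cycles of the second kind. After conjugation, the letters $a$, $b$ and $c$ fill, respectively, the sets
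$$X=\{1,\dots,k\},\qquad Y=\{n-k+1,\dots,n\},\qquad Z=\{k+1,\dots,k+t\}.$$
Then $u(X)=Y$ and $u(Y)\subseteq X\cup Z$. Both properties pass to every $v\ge u$. The first does so as in Lemma 5, and the second because an upward move never increases $\max v(Y)$.

A cycle of $v$ meeting $X$ in $r\ge1$ points has length at least $2r$, so it contributes at least $r-1$ to $\tau(v)$. If it avoids $Z$, it alternates between $X$ and $Y$ and contributes exactly $r$. At most $t$ cycles meet $Z$. Hence $\tau(v)\ge k-t=\tau(u)$. ∎

**Lemma 8.** *Let $\lambda=3^a2^b1^c$ be a partition of any size with $a+\max(b,c)\le(q+1)_\ell$. Then all terms of $\bar f_\lambda-g_\lambda$ have weight less than $a+b$. If $b\le c$, then $\bar f_\lambda=g_\lambda$.*

*Proof.* Put $m=\min(b,c)$, and regard $g_\lambda$ as a symmetric function by its defining formula. Since $\sigma=s_{21}$, it is a product of $a+\max(b,c)$ Schur functions. By Lemma 3 and triangularity, $g_\lambda=\pm\operatorname{ch}(M)$ for a Brauer character $M$ containing $\varphi_\lambda$.

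As $\sigma=(p_1^3-p_3)/3$, every $p_\nu$ occurring in $g_\lambda$ satisfies
$$\kappa(\nu)\le a+b,\qquad\tau(\nu)\le a+b-m .$$
By Lemmas 4, 5 and 7, so does every $p_\nu$ occurring in $f_\lambda$.

Use the coordinates $e_1,e_2,\sigma$ on $A$. By (4), the terms of $\bar p_\nu$ have weight at most $\kappa(\nu)$. We claim that they have degree at most $\tau(\nu)$ in $e_2$. It suffices to check one part. For $p_1$ and $p_{2r}$, the claim follows from the bound on weight. For $r\ge1$, the polynomial $\bar p_{2r+1}-e_1^{2r+1}$ vanishes when $x=-y$, so it is divisible by $\sigma=(x+y)(y+z)(z+x)$. The terms of the quotient have weight at most $r-1$, which proves the claim.

Every three-column partition dominating $\lambda$ has at least $a$ parts equal to $3$. So $\bar f_\lambda=e_3^aP$ for some $P\in A$. The element $e_3=e_1e_2-\sigma$ has weight $1$ and degree $1$ in $e_2$. Hence $P$ is a combination of monomials $\sigma^ie_2^je_1^k$ with
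$$i+j\le b,\qquad j\le b-m,\qquad 3i+2j+k=2b+c .$$

If $i+j=b$, then $i+k=c$, so $i\le m$. The inequality $j\le b-m$ gives $i\ge m$. Thus the component of $\bar f_\lambda$ of weight $a+b$ is a multiple of $g_\lambda$. Comparing coefficients of $e_\lambda$ shows that it equals $g_\lambda$.

If $b\le c$, then $j=0$ in every monomial. So $\bar f_\lambda$ is a combination of the elements $e_3^a\sigma^ie_1^k=g_{3^a2^i1^{i+k}}$ with $i\le b$. For $i<b$ the index is strictly dominated by $\lambda$, so these terms are absent by triangularity. ∎

The remaining terms are removed by passing to a larger unitary group, a device also used in [DM, §6].

**Proof of Theorem 2.** Suppose that $\bar f_\lambda\ne g_\lambda$ for some $\lambda\vdash n$ with $\lambda_1\le3$, and choose $\lambda$ maximal for dominance. By Lemma 8 and triangularity, $g_\lambda-\bar f_\lambda$ is a non-zero combination of elements $g_\mu=\bar f_\mu$ with
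$$\mu\rhd\lambda,\qquad 1\le\kappa(\mu)<\kappa(\lambda).$$
Fix a $\mu$ that appears. Then $\varphi_\mu$ is a constituent of the Brauer character $M$ with $\operatorname{ch}(M)=\pm g_\lambda$.

Put $N=\lceil n/2\rceil$ and $n^+=n+2N$, so that $n^+\in\{2n,2n+1\}$. Let $\mu^+=\mu\cup1^{2N}$. For $f\in A$, let $\pi(f)$ be the coefficient of $\bar f_{\mu^+}$ when $f$ is expanded in the basis $(\bar f_\nu)$.

Apply Harish-Chandra induction from $\mathrm{GU}_n(q)\times\mathrm{GL}_1(q^2)^N$ to $\mathrm{GU}_{n^+}(q)$, with the trivial character on the last $N$ factors. This preserves Brauer characters. By transitivity it adds $N$ parts equal to $2$ to each cycle type, so it multiplies $\operatorname{ch}$ by $(-p_2)^N$. Comparing the multiplicities of $\varphi_{\mu^+}$ in the characters induced from $M$ and from $\varphi_\mu$, we obtain
$$|\pi(\bar p_2^{\,N}g_\lambda)|\ \ge\ |\pi(\bar p_2^{\,N}g_\mu)| .\tag{5}$$

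We claim that $\pi(g_\nu)=\delta_{\nu,\mu^+}$ for every $\nu=3^a2^b1^c\vdash n^+$ with $a+b\ge1$. This is clear by triangularity unless $\nu\unlhd\mu^+$. In that case $\nu$ has at least as many parts as $\mu^+$, hence at least $2N+n/3$. Therefore
$$2a+b=n^+-(a+b+c)\le 2n/3 .$$
It follows that
$$c-b=n^+-3a-3b\ge0,\qquad a+c=n^+-2(a+b)\le2n-1 .$$
Lemma 8 now gives $g_\nu=\bar f_\nu$, which proves the claim.

Thus, on elements with no component of weight $0$, the map $\pi$ is the coefficient of $g_{\mu^+}$ in the basis $(g_\nu)$. On such elements it depends only on the component of weight $\kappa(\mu^+)=\kappa(\mu)$.

All terms of $\bar p_2^{\,N}g_\lambda$ have weight at least $\kappa(\lambda)>\kappa(\mu)$, so the left side of (5) is $0$. Since $\bar p_2=e_1^2-2e_2$, the lowest component of $\bar p_2^{\,N}g_\mu$ has weight $\kappa(\mu)$ and equals
$$e_1^{2N}g_\mu\in e_{\mu^+}+\sum_{\nu\rhd\mu^+}\mathbb Q\,e_\nu .$$
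So the right side of (5) is $1$, a contradiction. ∎

**Example.** In three variables,
$$s_{(6)}=e_1^6-5\sigma e_1^3-e_3e_1^3+6\sigma^2+6e_3\sigma+e_3^2-e_2^3 .$$
So the Steinberg character of $\mathrm{GU}_6(q)$ contains the Brauer characters indexed by
$$1^6,\quad 21^4,\quad 31^3,\quad 2^21^2,\quad 321,\quad 3^2,\quad 2^3$$
with multiplicities $1,5,1,6,6,1,1$. This agrees with [DM, Table 1].
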